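\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}

\begin{document}
\setcounter{section}{-1}
\title{Decoupling, theta sums and the first spacing problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We remove the factor $N^\ve$ from Bourgain's bound for the twelfth moment in the first spacing problem of the Bombieri--Iwaniec method. We also show that the Hardy--Littlewood asymptotic formula for this moment holds exactly when the diagonal solutions are of lower order. The proof uses a mean value theorem beyond the critical exponent: when the coefficient of $n^{3/2}$ stays away from zero, square root cancellation persists up to the twentieth moment.
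\end{abstract}

\section{Introduction}

Let $e(t)=e^{2\pi it}$ and $D=[0,1]^2\times[-1,1]^2$. This paper determines, for $r=6$, the exact order of magnitude of
\begin{equation}
A_r(N,\delta,\Delta)=\int_D\Big|\sum_{n\le N}e\Big(nx_1+n^2x_2+\frac{x_3}{\delta}\Big(\frac nN\Big)^{3/2}+\frac{x_4}{\Delta}\Big(\frac nN\Big)^{1/2}\Big)\Big|^{2r}dx
\end{equation}
in the range $N^{-2}\le\delta\le1$, $N^{-1}\le\Delta\le1$. The hardest case is the corner $\delta=N^{-2}$, $\Delta=N^{-1}$. There we write $A_r(N)$, and the sum is
\begin{equation}
f(x)=\sum_{n\le N}e(\Phi(n)),\qquad \Phi(n)=nx_1+n^2x_2+N^{1/2}n^{3/2}x_3+N^{1/2}n^{1/2}x_4 .
\end{equation}
The main theorem of Bourgain's paper \cite[Theorem 2]{B} is the bound $A_6(N)\ll N^{6+\ve}$. We prove the best possible bound
\begin{equation}\label{main}
A_6(N)\ll N^6 .
\end{equation}

These mean values come from the Bombieri--Iwaniec method \cite{BI1,H}. That method cuts an exponential sum into short pieces and transforms each piece into a sum like $f$. Its first spacing problem asks for the moments of $f$. The case $r=4$ was treated by Bombieri and Iwaniec \cite{BI2}, and $r=5$ by Huxley and Kolesnik \cite{HK}. Bourgain reached $r=6$ by decoupling and deduced $\zeta(\frac12+it)\ll t^{13/84+\ve}$. Later work has treated other boxes and curves \cite{D,Gl,FFGH} and small cap inequalities in general \cite{DGW,JO}. To our knowledge the factor $N^\ve$ in the bound for $A_6$ has remained.

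The estimate \eqref{main} is the corner case of the following result. Put
\begin{gather*}
\mathcal J(\beta)=\int_0^1e(\beta_1t+\beta_2t^2+\beta_3t^{3/2}+\beta_4t^{1/2})\,dt,\\
\mathfrak c(\delta,\Delta)=\frac{2\zeta(4)}{\zeta(5)}\int_{\{\beta\in\R^4:\ |\beta_3|\le1/\delta,\ |\beta_4|\le1/\Delta\}}|\mathcal J(\beta)|^{12}\,d\beta .
\end{gather*}
Since $\mathcal J\in L^{12}(\R^4)$ (see \S5), we have $\mathfrak c(\delta,\Delta)\asymp1$.

\medskip\noindent{\bf Theorem 6.} {\it Uniformly for $N^{-2}\le\delta\le1$ and $N^{-1}\le\Delta\le1$,}
\begin{equation}\label{asym}
A_6(N,\delta,\Delta)=\delta\Delta N^9\Big\{\mathfrak c(\delta,\Delta)+O\big((\delta\Delta N^3)^{-1/3}+N^{-1/1000}\big)\Big\}.
\end{equation}
{\it As $N\to\infty$, the formula $A_6\sim\mathfrak c(\delta,\Delta)\delta\Delta N^9$ holds if and only if $\delta\Delta N^3\to\infty$.}
\medskip

This sharpens \cite[Corollary 3]{B} throughout its range. The exponent $12$ is critical: the typical values $|f|\asymp N^{1/2}$ and the peaks $|f|\asymp N$ each contribute $\asymp N^6$. We therefore have to gain on Bourgain's estimate at every intermediate height. Part of the gain comes from the next theorem.

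\medskip\noindent{\bf Theorem 4.} {\it For $N^{-1/3}\le\eta\le1$,}
\begin{equation}\label{twenty}
\int_{D\cap\{|x_3|\ge\eta\}}|f|^{20}\,dx\ll_\ve\eta^{-10}N^{10+\ve}.
\end{equation}
{\it For fixed $\eta>0$ and $0<p<20$, the integral of $|f|^p$ over this set is $O_{\eta,p}(N^{p/2})$.}
\medskip

No such extension beyond $p=12$ holds for sums with arbitrary bounded coefficients, since these can move the peak to any value of $x_3$. The proof uses the transformation law of theta sums, which makes four-dimensional decoupling available at all scales.

In \S1 we derive a weighted inequality from the decoupling theorem of Bourgain, Demeter and Guth \cite{BDG}. It is a variant of the refined decoupling of \cite{GIOW}; related weighted forms appear in \cite{CLPY} and \cite[\S3]{Tori}. The idea of conditioning on a square function comes from the high-low method \cite{GMW}. The lattice point count in \S2 adapts the major arc argument of Huxley and Sargos \cite{HS}. In \S3 we prove Theorem 4, treating theta sums as functions on a space of lattices as Marklof does \cite{M}. The flow used there is the one studied by Elkies and McMullen \cite{EM}. Small $x_3$ is treated in \S4, and Theorem 6 is proved in \S5. We do not obtain an asymptotic formula at the corner itself; see \S6.

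\medskip\noindent{\bf Conventions.} We assume that $N$ is large. The number $\ve>0$ is arbitrarily small and may change from line to line, and $B$ is a constant that is large in terms of $\ve$. We fix a smooth $w\ge0$, supported in $[-1,1]$, with $\sum_{k\in\Z}w(t-k)=1$. Apart from an error $O(N^{1/2})$, $f$ is a sum of $O(\log N)$ sums
\begin{equation}\label{dyadic}
S(x)=\sum_{n\in I_0}e(\Phi(n)),\qquad I_0\subset[M,2M],\quad N^{1/2}\le M\le N,
\end{equation}
with $I_0$ an interval. For such a sum we put $Y=(N/M)^{1/2}$. Finally, if $c_n\ll1$ is supported in an interval of length $O(\ell)$, $\ell\ge1$, the classical bound for the quadratic Vinogradov system gives
\begin{equation}\label{six}
\int_{\T^2}\Big|\sum_nc_ne(nx_1+n^2x_2)\Big|^pdx_1dx_2\ll\ell^{p-3+\ve}\qquad(p\ge6).
\end{equation}

\section{A weighted decoupling inequality}

Let $d\ge2$, $p=d(d+1)$ and $\gamma(t)=(t,t^2,\dots,t^d)$. We use the theorem of \cite{BDG} in its Fourier support form (see \cite{GLYZ}). If $\widehat{h_i}$ is supported within $O(K^{-d})$ of $\gamma([i/K,(i+1)/K])$ for $0\le i<K$, then
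\begin{equation}\label{bdg}
\Big\|\sum_ih_i\Big\|_{L^p(\R^d)}\ll_\ve K^\ve\Big(\sum_i\|h_i\|_{L^p(\R^d)}^2\Big)^{1/2}.
\end{equation}

\begin{theorem}
Let $L\ge2$ and let $\cK$ be a set of at most $L$ consecutive integers. For $k\in\cK$ let $F_k$ and $a_k>0$ be measurable functions on a $\sigma$-finite measure space $\Omega$, with $|F_k|\ll a_k$. Suppose that for each $k_0\in\cK$ and each integer $1\le J\le L$ there are points $\xi_k\in\R^d$, and a measurable family of measure preserving maps $T_z:\Omega\to\Omega$ $(z\in\R^d$, $|z|\le J^{1/2})$, such that for $k\in\cK\cap[k_0,k_0+J)$
\begin{gather}
\xi_k=\gamma\big((k-k_0)/J\big)+O(J/L),\label{h1}\\
a_k(T_z\omega)\asymp a_k(\omega),\label{h2}\\
F_k(T_z\omega)=\theta(z,\omega)\,e(z\cdot\xi_k)F_k(\omega)+O\big(J^{-1/2}a_k(\omega)\big),\label{h3}
\end{gather}
where $|\theta|=1$ and $\theta$ is independent of $k$. Then, with $G=\sum_ka_k^2$,
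\begin{equation}
\int_\Omega\Big|\sum_kF_k\Big|^pG^{1-p/2}\ll L^\ve\int_\Omega G .
\end{equation}
The constant depends only on $d$, $\ve$ and the constants in the hypotheses.
\end{theorem}

\begin{proof}
For an interval $I\subset\cK$ put
\[
F_I=\sum_{k\in I}F_k,\qquad G_I=\sum_{k\in I}a_k^2,\qquad \mathcal Q(I)=\int_\Omega|F_I|^pG_I^{1-p/2}.
\]
For $y_i\ge0$ and $g_i>0$, H\"older's inequality gives
\begin{equation}\label{holder}
\Big(\sum y_i^2\Big)^{p/2}\le\Big(\sum g_i\Big)^{p/2-1}\sum y_i^pg_i^{1-p/2}.
\end{equation}
Hence, if $I$ is partitioned into $m$ intervals $I_i$,
\begin{equation}\label{triv}
\mathcal Q(I)\le m^{p/2}\sum_i\mathcal Q(I_i);\qquad\text{in particular}\quad\mathcal Q(I)\ll(\#I)^{p/2}\int G_I .
\end{equation}

Fix a small $\tau>0$, assume that $L$ is large, and let $K=\lceil L^\tau\rceil$. Let $J$ be a power of $K$ with $K^{2d+2}\le J\le LK^{-d}$. Divide $I=\cK\cap[k_0,k_0+J)$ into the intervals $I_i=I\cap[k_0+iJ/K,k_0+(i+1)J/K)$, discarding empty ones. We claim that
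\begin{equation}\label{step}
\mathcal Q(I)\ll_\tau K^\tau\Big(\int G_I+\sum_i\mathcal Q(I_i)\Big).
\end{equation}

Fix $\omega$, and put $g_i=G_{I_i}(\omega)$, $E_i(z)=\sum_{k\in I_i}e(z\cdot\xi_k)F_k(\omega)$ and $E=\sum_iE_i$. Choose a Schwartz function $\psi$ with $|\psi|\ge1$ on the unit ball and $\widehat\psi$ supported in that ball. Let $d\mu=K^{-d^2}|\psi(z/K^d)|^pdz$. By \eqref{h1}, we may apply \eqref{bdg} to the functions $E_i(z)\psi(z/K^d)$. With \eqref{holder} this gives
\begin{equation}\label{local}
G_I(\omega)^{1-p/2}\int|E|^pd\mu\ll K^\tau\sum_ig_i^{1-p/2}\int|E_i|^pd\mu .
\end{equation}
The region $|z|>K^{d+1}$ has $\mu$-measure $O_\tau(L^{-p})$, and $|E_i|\ll(Lg_i)^{1/2}$. So this region contributes $O(K^\tau G_I(\omega))$ on the right. For $|z|\le K^{d+1}\le J^{1/2}$, \eqref{h3} and Cauchy's inequality give
\[
|F_{I_i}(T_z\omega)|=|E_i(z)|+O(g_i^{1/2}),\qquad|F_I(T_z\omega)|=|E(z)|+O(G_I(\omega)^{1/2}),
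\]
and by \eqref{h2} the weights may be evaluated at $T_z\omega$ instead of $\omega$. Insert this in \eqref{local} and integrate over $\omega$. Since each $T_z$ preserves the measure, we obtain \eqref{step}.

Now take the largest admissible $J$ and cut $\cK$ into $O(K^{d+1})$ intervals of the above form, using \eqref{triv}. Apply \eqref{step} until $J<K^{2d+2}$, which takes at most $1/\tau$ steps, and finish with \eqref{triv}. The result is $\mathcal Q(\cK)\ll_\tau K^{O_d(1)}\int G$, and $\tau$ is arbitrary.
\end{proof}

In the first application we choose the number of blocks according to the height, so that the loss depends only on the height.

\begin{corollary}
For $1\le\lambda\le N^{1/100}$,
\[
\big|\{x\in D:\ |f(x)|>\lambda N^{1/2}\}\big|\ll_\ve\lambda^{-20+\ve}.
\]
\end{corollary}

\begin{proof}
Let $L=\lceil\lambda^{20}\rceil+1$ and $s_n=L\sqrt{n/N}$. For $0\le k<L$ define
\[
f_k(x;\alpha)=\sum_{k<s_n\le k+1}e(\Phi(n)+\alpha s_n),\qquad b_k(x)^2=\int_\R\frac{|f_k(x;\alpha)|^2}{(1+|\alpha|)^2}\,d\alpha .
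\]
Suppose that a function $m$ and its first four derivatives are $O(\sigma)$ on $[k-1,k+2]$. On $[k,k+1]$ we may write $m(s)=\int\widetilde m(\alpha)e(\alpha s)\,d\alpha$ with $\widetilde m(\alpha)\ll\sigma(1+|\alpha|)^{-4}$. If the factor $m(s_n)$ is inserted in $f_k$, the inequalities of Cauchy and Minkowski show that the new values of $f_k(x;0)$ and of $b_k(x)$ are both $O(\sigma b_k(x))$.

On $\Omega=\T^2\times\R^2$ put
\[
F_k=\varpi f_k(x;0),\qquad a_k=\varpi b_k,\qquad\varpi=(1+|x_3|+|x_4|)^{-2}.
\]
The phase $\Phi(n)$ is a polynomial in $s_n$. The coefficients of $s_n,\dots,s_n^4$ are $Nx_4/L$, $Nx_1/L^2$, $N^2x_3/L^3$, $N^2x_2/L^4$. Let $P(s)=z\cdot\gamma((s-k_0)/J)$ with $d=4$, and let $T_z$ be the translation that adds $P(s_n)-P(0)$ to the phase. It moves $x_3$ and $x_4$ by $O(L^4|z|/NJ)=O(J^{-1/2})$. The derivatives of $P$ are $O(J^{-1/2})$ near the relevant blocks. Taking $m=1$, $m=e(\pm P)$ and $m=e(P-P(k))-1$, we get all the hypotheses of Theorem 1, with $\xi_k=\gamma((k-k_0)/J)$.

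Put $\Sigma=\sum_kb_k^2$. Its mean over $(x_1,x_2)\in\T^2$ is $2N$. Thus $\int_\Omega G\ll N$, and Theorem 1 gives
\[
\int_{D\cap\{\Sigma\le3N\}}|f|^{20}\ll L^\ve N^{10}.
\]
The difference $\Sigma-2N$ is a sum, with bounded coefficients, over the $O(N^2/L)$ pairs $n\ne n'$ lying in a common block. Their frequencies $(n-n',n^2-n'^2)$ are distinct. So $\Sigma$ has variance $O(N^2/L)$ on $\T^2$, and $\{\Sigma>3N\}$ has measure $O(1/L)$ in $D$. The measure to be estimated is therefore $O(L^{-1}+L^\ve\lambda^{-20})$.
\end{proof}

\section{Short sums and lattice points}

For a Schwartz function $\varphi$ on $\R$, let $\Theta(\varphi)=\sum_{n\in\Z}\varphi(n)$ and let
\[
W_\varphi(t,\xi)=\int\varphi(t+y/2)\overline{\varphi(t-y/2)}\,e(-y\xi)\,dy
\]
be its Wigner distribution. Expand $|\Theta(\varphi)|^2$, fix the sum $a$ of the two variables, and apply Poisson summation to their difference. This gives
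\begin{equation}\label{wigner}
|\Theta(\varphi)|^2=\frac12\sum_{a,b\in\Z}(-1)^{ab}W_\varphi(a/2,b/2).
\end{equation}

Let $\ell\ge1$, and let $\Phi$ be a real phase with $\Phi^{(j)}\ll_j\ell^{-j}$ on $[(k-1)\ell,(k+1)\ell]$ for all $j\ge3$. Take $\varphi(t)=u(t/\ell-k)e(\Phi(t))$, where $u$ is supported in $[-1,1]$ and $u^{(j)}\ll_j1$. Where the integrand defining $W_\varphi$ is nonzero, the $j$th derivative in $y$ of $\Phi(t+y/2)-\Phi(t-y/2)-y\Phi'(t)$ is $O(\ell^{-j})$. Integration by parts and \eqref{wigner} give
\begin{equation}\label{short}
\Big|\sum_nu(n/\ell-k)e(\Phi(n))\Big|^2\ll\ell\sum_{\substack{n,m\in\frac12\Z\\|n-k\ell|\le\ell}}\big(1+\ell|m-\Phi'(n)|\big)^{-B}.
\end{equation}
The next lemma limits how often the right side can be large.

\begin{lemma}
Let $\ell,L,R\ge1$. Let $h$ be a real $C^2$ function with $|h''|\asymp\ell^{-3}$ on an interval $I$ of length $O(L\ell)$. Let $r_k$ count the points $(n,m)\in\frac12\Z^2$ with $n\in I$, $|n-k\ell|\le\ell$ and $|m-h(n)|\le R/\ell$. Then
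\begin{equation}\label{weak}
\#\{k:\ r_k\ge r\}\ll R^3(1+L/r)\log2\ell\qquad(r\ge1).
\end{equation}
In particular $\sum_kr_k\ll R^4(L+\ell)\log^2(2R\ell)$.
\end{lemma}

\begin{proof}
The last assertion follows from \eqref{weak} and $r_k\ll R\ell$. After a dilation by $2$ we may count integer points. There are $O(L)$ values of $k$, so we may assume $r\ge CR$ with $C$ large.

The points counted by $r_k$ lie in a parallelogram of area $O(R)$. The convex hull of $r$ non-collinear integer points has area at least $(r-2)/2$, and a vertical line contains only $O(R)$ of our points. So if $r_k\ge r$, the points lie on a line $qm=an+b$ with $q\ge1$, $(a,q)=1$ and $b\in\Z$. Their abscissae span a length at least $(r-1)q$, whence $q\ll\ell/r$.

Restrict $q$ to a range $[Q,2Q)$, and put $H(t)=h(t)-at/q$ and $\sigma=R/(\ell rQ)$. By the mean value theorem $H'\ll\sigma$ at one point of the $k$th block. Since $\ell^{-2}\ll\sigma$, this holds on the whole block.

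The fraction $a/q$ thus lies in a fixed interval of length $O(L\ell^{-2}+\sigma)$. As $Q^2\sigma\ll1$, there are $O(1+Q^2L\ell^{-2})$ choices for it. Given $a/q$, the condition $H'\ll\sigma$ defines an interval of length $O(\min(\sigma\ell^3,L\ell))$, and $b/q$ is within $O(R/\ell)$ of a value of $H$ there. As $QR/\ell\ll1$, the number of choices for $b$ is
\[
\ll1+Q\sigma\min(\sigma\ell^3,L\ell)=1+\min\Big(\frac{R^2\ell}{r^2Q},\frac{RL}r\Big).
\]
Given the line, the condition $H-b/q\ll R/\ell$ defines at most two intervals, each of length $O(R^{1/2}\ell)$. This leaves $O(R)$ values of $k$. The product of the three counts is
\[
\ll R\Big(1+\frac{RL}r+\frac{Q^2L}{\ell^2}+\frac{R^2QL}{r^2\ell}\Big)\ll R^3\Big(1+\frac Lr\Big).
\]
Summing over dyadic $Q$ proves \eqref{weak}.
\end{proof}

\section{A mean value theorem for the twentieth moment}

We recall some standard facts about the metaplectic representation \cite[Chapters 1, 2, 4]{F}. Let $H=SL_2(\R)\ltimes\R^2$, acting on the plane by affine maps. Unimodular scalars, translations, unitary dilations, multiplications by $e(bt+ct^2)$ and the Fourier transform generate a Lie group $\widetilde H$ of unitary operators on $L^2(\R)$. It acts smoothly on the Schwartz space. There is a surjective homomorphism $g\mapsto\bar g$ onto $H$, with the scalars as kernel, such that
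\[
W_{g\varphi}=W_\varphi\circ\bar g^{-1}.
\]
If $Q$ is a real polynomial of degree at most two on the plane and $Q^{\rm w}$ is its Weyl quantization, then $\exp(2\pi iQ^{\rm w})\in\widetilde H$ and $g^{-1}Q^{\rm w}g=(Q\circ\bar g)^{\rm w}$.

Let $\Gamma=\Gamma(2)\ltimes\Z^2$, where $\Gamma(2)$ is the principal congruence subgroup, and let $X=\Gamma\backslash H$ carry its invariant probability measure. If $\bar g\in\Gamma$, then \eqref{wigner} gives $|\Theta(g\varphi)|=|\Theta(\varphi)|$ for all $\varphi$. So $\Theta\circ g$ is a unimodular multiple of $\Theta$. Define a function on $X$ by
\[
a(g)^2=\sum_{v\in\frac12\Z^2}(1+|\bar g^{-1}v|)^{-B}.
\]
By \eqref{wigner}, $|\Theta(g\varphi)|\ll a(g)$, uniformly for $\varphi$ in a bounded subset of the Schwartz space. Also $a(gh)\asymp a(g)$ for $h$ in a compact set. Averaging over the translation part of $\bar g$ shows that $\int_Xa^2\ll1$.

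Consider the one-parameter group
\[
u_s\varphi(t)=e\Big(\frac{t^3-(t-s)^3}3\Big)\varphi(t-s),\qquad\bar u_s(t,\xi)=(t+s,\ \xi+2st+s^2).
\]
Let $\varphi_0(t)=w(t)e(t^3/3)$. For large $L$ put $\cK=\Z\cap[L/4,3L]$ and
\[
\varphi=\sum_{k\in\cK}u_k\varphi_0=e(t^3/3)\sum_{k\in\cK}w(t-k),\qquad G(g)=\sum_{k\in\cK}a(gu_k)^2 .
\]
We claim that
\begin{equation}\label{onX}
\int_X|\Theta(g\varphi)|^{20}G(g)^{-9}\,dg\ll L^{1+\ve}.
\end{equation}

To prove this, choose a measurable lift of $X$ to $\widetilde H$. Apply Theorem 1 with $d=4$, with $3L$ in place of $L$, and with $F_k(g)=\Theta(gu_k\varphi_0)$ and $a_k(g)=a(gu_k)$. Let $T_z$ be right multiplication by
\[
h_z=u_{k_0}\exp(2\pi iQ_z^{\rm w})u_{-k_0},\qquad Q_z(t,\xi)=\frac{z_1t}J+\frac{z_2t^2}{J^2}+\frac{z_3t\xi}{J^3}+\frac{z_4\xi^2}{J^4}.
\]
For $s=k-k_0\in[0,J)$ we have $Q_z\circ\bar u_s=z\cdot\gamma(s/J)+R_k$, where the polynomial $R_k$ has coefficients $O(|z|/J)$. Hence
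\[
h_zu_k=e\big(z\cdot\gamma(s/J)\big)\,u_k\exp(2\pi iR_k^{\rm w}).
\]
This gives \eqref{h2}. It also gives \eqref{h3}, because $\exp(2\pi iR_k^{\rm w})\varphi_0-\varphi_0$ is $O(|z|/J)$ in every Schwartz seminorm. The factor $\theta$ comes from the choice of lift. Since $\int_XG\ll L$, \eqref{onX} follows.

\begin{theorem}
The bound \eqref{twenty} holds for $N^{-1/3}\le\eta\le1$. For fixed $\eta>0$ and $0<p<20$, the integral of $|f|^p$ over $D\cap\{|x_3|\ge\eta\}$ is $O_{\eta,p}(N^{p/2})$.
\end{theorem}

\begin{proof}
The second assertion follows from Corollary 2 where $|f|\le N^{51/100}$, and from \eqref{twenty} elsewhere. For \eqref{twenty} it is enough to treat a sum $S$ as in \eqref{dyadic}. By conjugation and dyadic subdivision we may assume $\eta_1\le-x_3\le2\eta_1$, where $\eta\le\eta_1\le1$. Put
\[
\rho=\big(\tfrac32N^{1/2}|x_3|\big)^{2/3},\quad\kappa=\frac{2x_4}{3x_3},\quad\rho_0=\big(\tfrac32N^{1/2}\eta_1\big)^{2/3},\quad L=(\rho_0M)^{1/2},\quad\ell=\frac ML .
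\]
Then $L^3\asymp\eta_1N^{1/2}M^{3/2}$, so that $1\le\ell\ll L$ and $L\gg N^{1/4}$. For parameters in the box
\begin{equation}\label{box}
x_1,x_2\in[0,1],\quad\rho\in[\rho_0,2\rho_0],\quad|\kappa|\le\lceil1/\eta_1\rceil,\quad0\le s\le L/4,
\end{equation}
define $g\in\widetilde H$ by
\[
(g\phi)(n)=\rho^{1/2}e(nx_1+n^2x_2)\,\widehat{u_s\phi}\big(\rho(n+\kappa)\big).
\]
Then $\bar g(t,\xi)=(n,m)$, where
\begin{equation}\label{gbar}
n=\frac{\xi+2st+s^2}\rho-\kappa,\qquad m=x_1+2x_2n-\rho(t+s).
\end{equation}

\smallskip\noindent{\it Comparison of $S$ with $\Theta(g\varphi)$.}
For $n\in[M,2M]$, the number $y=\rho(n+\kappa)$ satisfies $0.7L\le\sqrt y\le2.5L$. The amplitude of $u_s\varphi$ has bounded derivatives, is supported where $t\asymp L$, and equals $1$ on $[0.6L,2.9L]$. By stationary phase,
\[
\widehat{u_s\varphi}(y)=e(\tfrac18)(2\sqrt y)^{-1/2}e(-\tfrac23y^{3/2})\big(1+O(L^{-3})\big).
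\]
The difference between $-\frac23y^{3/2}$ and $N^{1/2}(x_3n^{3/2}+x_4n^{1/2})$ has variation $O(N^{1/2}|x_3|\kappa^2M^{-1/2})=O(V)$ on $[M,2M]$, where $V=Y/\eta_1$. Since $ML^{-3}\ll1$, it follows that
\[
S(x)=\ell^{1/2}\sum_nb_n(g\varphi)(n)+O(1).
\]
Here $b_n\ll1$ is supported in $I_0$, has total variation $O(V)$, and does not depend on $x_1,x_2,s$.

Let $\widehat b(\alpha)=\sum_nb_ne(-\alpha n)$. Since $\sum_n|b_{n+j}-b_n|^2\ll jV$, Parseval's identity bounds the integral of $|\widehat b|^2$ over $1/4j\le\|\alpha\|\le1/2j$ by $O(jV)$. Sum over dyadic $j\le M$ and use $\int|\widehat b|^2\ll M$ for the remaining $\alpha$. This gives $\int_0^1|\widehat b(\alpha)|^2(\|\alpha\|+1/M)\,d\alpha\ll V\log M$. By Cauchy's inequality,
\[
\Big|\sum_nb_n(g\varphi)(n)\Big|^2\ll V\log M\int_0^1|\Theta(g_\alpha\varphi)|^2\frac{d\alpha}{\|\alpha\|+1/M},
\]
where $g_\alpha$ is $g$ with $x_1$ replaced by $x_1+\alpha$. Apply H\"older's inequality and integrate, first in $x_1$. Since $dx_3\,dx_4\ll\eta_1^2\,d\rho\,d\kappa/\rho_0$, we find
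\begin{equation}\label{compare}
\int|S|^{20}dx\ll1+N^\ve V^{10}\ell^{10}\,\mathbb E\,|\Theta(g\varphi)|^{20},
\end{equation}
where $\mathbb E$ denotes the average over \eqref{box}.

\smallskip\noindent{\it Comparison of the measures.}
We show that every measurable $\Psi\ge0$ on $X$ satisfies
\begin{equation}\label{haar}
\mathbb E\,\Psi(g)\ll Y\int_X\Psi .
\end{equation}
As $\kappa$ and $x_1$ vary, the translation part of \eqref{gbar} is uniformly distributed modulo $\Z^2$. The linear part has first row $\mathbf r=(2s/\rho,1/\rho)$ and second row $(-\rho,0)+2x_2\mathbf r$. In these coordinates, Haar measure on $SL_2(\R)$ is a constant multiple of $d\mathbf r\,dx_2$. The row $\mathbf r$ is distributed with density $O(1/|\mathcal R|)$ in a centred rectangle $\mathcal R$ of area $|\mathcal R|\asymp L/\rho_0^2\asymp1/(\eta_1Y)$.

A unimodular lattice has $O(1+|\mathcal R|)$ primitive vectors in $\mathcal R$. For each first row, the condition $x_2\in[0,1]$ leaves $O(1)$ second rows. So each coset in $\Gamma(2)\backslash SL_2(\R)$ is represented $O(1+|\mathcal R|)$ times. The resulting density on $X$ is $O(1+1/|\mathcal R|)=O(Y)$, which is \eqref{haar}.

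\smallskip\noindent{\it The weight.}
On \eqref{box} we have
\begin{equation}\label{weight}
G(g)\ll N^\ve L.
\end{equation}
Indeed, let $R=N^\ve$. The linear part of $\bar g\bar u_k$ has entries of size at most $N^{O(1)}$. So the terms of $G$ with $|\bar u_{-k}\bar g^{-1}v|>R$ contribute $O(1)$ when $B$ is large. In any other term, $v=(n,m)$ is given by \eqref{gbar} with $s+k$ in place of $s$ and with $|t|,|\xi|\le R$. Thus $\rho(n+\kappa)=(t+s+k)^2+O(R^2)$. Consequently $n+\kappa\asymp M$, the point $v$ determines $k$ up to $O(R)$, and
\[
|m-h(n)|\ll R^2/\ell,\qquad h(n)=x_1+2x_2n-\rho^{3/2}(n+\kappa)^{1/2}.
\]
Since $|h''|\asymp\ell^{-3}$ and $\ell\ll L$, Lemma 3 gives \eqref{weight}.

By \eqref{onX}, \eqref{haar} and \eqref{weight}, we have $\mathbb E|\Theta(g\varphi)|^{20}\ll N^\ve YL^{10}$. So \eqref{compare} is
\[
\ll N^\ve\eta^{-10}Y^{11}M^{10}\le\eta^{-10}N^{10+\ve}.\qedhere
\]
\end{proof}

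\section{Small values of $x_3$}

For $P\ge1$ let $\cN=\{x\in D:\ |x_3|\le P/N^2,\ |x_4|\le P/N\}$. Outside $\cN$, the twelfth moment over a thin slab is small.

\begin{theorem}
For $N^{-1/3}\le\eta\le1$ and $1\le P\le N^{1/2}$,
\[
\int_{(D\setminus\cN)\cap\{|x_3|\le\eta\}}|f|^{12}dx\ll N^{6+\ve}\big(\eta+P^{-1/4}\big).
\]
\end{theorem}

\begin{proof}
The error $O(N^{1/2})$ in the reduction to \eqref{dyadic} contributes $O(\eta N^6)$, so we consider $S$. Put $y_3=Yx_3$, $y_4=Yx_4$ and $P_1=(M/N)^{3/2}P$. On the domain of integration,
\begin{equation}\label{outside}
|y_3|\le Y\eta,\qquad|y_4|\le Y,\qquad M^2|y_3|+M|y_4|\ge P_1 .
\end{equation}
Fix $y_4$ and let $Z=1+P_1+M|y_4|$. We shall prove that, over the values of $y_3$ allowed by \eqref{outside},
\begin{equation}\label{goal}
\int|S|^{12}\,dx_1dx_2dy_3\ll N^\ve\big(M^6Y\eta+M^7Z^{-5/4}\big).
\end{equation}
Integration against $Y^{-2}dy_4$ then gives $N^\ve M^6(\eta+P_1^{-1/4})$, which is enough.

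\smallskip\noindent{\it Decomposition by the size of the third derivative.}
We have
\begin{equation}\label{third}
\Phi'''(t)=\tfrac38M^{1/2}t^{-3/2}(y_4/t-y_3).
\end{equation}
For $\nu\in2^{\Z}$ define the interval
\[
U_\nu=\big\{t\in I_0:\ |y_4/t-\nu\lfloor y_3/\nu\rfloor|\le4\nu\big\}.
\]
Then $U_{\nu/2}\subset U_\nu$. The set $U_\nu\setminus U_{\nu/2}$ consists of at most two intervals, on which $|y_4/t-y_3|\asymp\nu$. It depends only on the dyadic interval $E$ of length $\nu/2$ that contains $y_3$. Choose $\nu_1\asymp Y\eta$ so that $U_{\nu_1}=I_0$, and choose $\nu_0\asymp Z^{3/4}M^{-2}$. Then $\nu_0<\nu_1$. We split $S$ into the sum over $U_{\nu_0}$ and the $O(\log N)$ sums over $U_\nu\setminus U_{\nu/2}$, $\nu_0<\nu\le\nu_1$.

If $U_{\nu_0}$ is nonempty, then $M^2|y_3|\ll M|y_4|+Z^{3/4}$. This confines $y_3$ to a set of measure $O(Z/M^2)$, and with \eqref{outside} it implies $Z\ll1+M|y_4|$. So the length of $U_{\nu_0}$ is
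\[
\ll\min(M,\nu_0M^2/|y_4|)\ll MZ^{-1/4}.
\]
By \eqref{six}, this part contributes $O(N^\ve M^7Z^{-5/4})$.

Now fix $\nu\in(\nu_0,\nu_1]$, an interval $E$, and a component $I$ of $U_\nu\setminus U_{\nu/2}$. Let $S_I$ be the sum over $I$, and put $\ell=(M/\nu)^{1/3}$. Then $1\le\ell\ll MZ^{-1/4}$, and so $|y_4|\ell^4\ll M^3$. By \eqref{third}, on $I$ we have
\begin{equation}\label{deriv}
|\Phi'''|\asymp\ell^{-3}\ \text{ if }y_3\in E,\qquad\Phi^{(j)}\ll_j\ell^{-j}\ (j\ge3)\ \text{ if }\operatorname{dist}(y_3,E)\ll\nu .
\end{equation}
We claim that
\begin{equation}\label{piece}
\int_{\T^2\times E}|S_I|^{12}\ll N^\ve\nu\,(1+|I|/\ell)(M^5\ell+\ell^9).
\end{equation}
Assume this for the moment. For fixed $\nu$, the intervals $I$ have bounded overlap as $E$ varies, and there are $O(1+|y_4|/M\nu)=O(M/\ell)$ of them. So the sum of \eqref{piece} over $E$ and $I$ is $O(N^\ve(M^6\nu+M^2\ell^5))$. This proves \eqref{goal}.

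\smallskip\noindent{\it Removal of the large blocks.}
Let $\cK$ consist of the $k$ with $[(k-1)\ell,(k+1)\ell]\subset I$, and take $L\asymp M/\ell$ with $L\ge\max(2,\#\cK)$. Put $f_k=\sum_nw(n/\ell-k)e(\Phi(n))$, and let $b_k^2$ be the right side of \eqref{short}. The mean of $b_k^2$ over $x_1$ is $O(\ell)$.

For $y_3\in E$, apply Lemma 3 with $h=\Phi'$ and $R=N^\ve$. Since $b_k^2\ll\ell(1+r_k)$ when $B$ is large, the number of $k$ with $b_k^2\ge r\ell$ is $O(N^\ve(1+L/r))$ for $r\ge1$. Hence
\begin{equation}\label{trunc}
\#\{k:\ b_k^2>M\}\ll N^\ve,\qquad\sum_k\min(b_k^2,M)\ll N^\ve M\qquad(y_3\in E).
\end{equation}

Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The difference $S_I-\sum_k\chi(b_k^2/M)f_k$ consists of two end sums of length $O(\ell)$ and, at each point, $O(N^\ve)$ terms of modulus at most $|f_k|$. Bound the twelfth power of the latter part by $N^\ve\sum_k|f_k|^{12}$. By \eqref{six}, the difference accounts for the term $\ell^9$ in \eqref{piece}.

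\smallskip\noindent{\it Decoupling of the remaining blocks.}
Let $\Omega=\T^2\times\R$, with coordinates $(x_1,x_2,y_3)$. Write $e_0=\operatorname{dist}(y_3,E)/\nu$, and put
\[
F_k=\chi(e_0)\chi(b_k^2/M)f_k,\qquad a_k=(1+e_0)^{-1}\min(b_k,M^{1/2}).
\]
We have $|F_k|\ll a_k$ by \eqref{short} and \eqref{deriv}. We check the other hypotheses of Theorem 1 with $d=3$.

Given $k_0$ and $J$, let $t=(n-k_0\ell)/(J\ell)$. By Taylor's formula for $n^{3/2}$ at $k_0\ell$, there is a translation $T_z$ of $\Omega$ that adds to $\Phi$ a constant and the function
\[
\Pi(n)=z_1t+z_2t^2+z_3\big(t^3+\mathcal E(t)\big).
\]
Here $\mathcal E$ is independent of $z$, and $\mathcal E$ and each of its derivatives are $O(J/L)$ on the relevant blocks. Take $\xi_k=(t,t^2,t^3+\mathcal E(t))$ at $t=(k-k_0)/J$. Then \eqref{h1} holds.

For $|z|\le J^{1/2}$, the translation moves $y_3$ by $O(J^{-1/2}\nu)$, and $\Pi^{(j)}\ll_jJ^{-1/2}\ell^{-j}$ for $j\ge1$. So it multiplies $b_k$ by $\exp(O(J^{-1/2}))$, and it changes both cutoffs by $O(J^{-1/2})$. In particular \eqref{h2} holds. In \eqref{h3} we may suppose that $F_k$ is nonzero at one of the two points. Then $e_0\ll1$ and $a_k\asymp b_k$, and \eqref{h3} follows from \eqref{short} applied to
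\[
u(v)=J^{1/2}w(v)\big(e(\Pi(k\ell+v\ell)-\Pi(k\ell))-1\big).
\]

Finally, $\int_\Omega G\ll\nu\ell\,\#\cK$, and $G\ll N^\ve M$ on $\T^2\times E$ by \eqref{trunc}. Theorem 1 gives
\[
\int_{\T^2\times E}\Big|\sum_kF_k\Big|^{12}\ll N^\ve M^5\nu\ell\,\#\cK ,
\]
which completes the proof of \eqref{piece}.
\end{proof}

\section{The twelfth moment}

We first record two properties of $\mathcal J$. The substitution $t=u^2$ turns it into the Fourier transform of the measure $2u\,du$ on the moment curve in $\R^4$. Therefore $\mathcal J\in L^p(\R^4)$ for $p>11$, by Drury's restriction theorem \cite{Dr}. Also $\mathcal J(\beta)\ll|\beta|^{-1/4}$, by van der Corput's lemma. Together these give
\begin{equation}\label{tail}
\int_{|\beta|\ge P}|\mathcal J|^{12}d\beta\ll P^{-1/8}.
\end{equation}

\begin{theorem}
The formula \eqref{asym} holds uniformly for $N^{-2}\le\delta\le1$ and $N^{-1}\le\Delta\le1$. Its main term is asymptotic to $A_6(N,\delta,\Delta)$ if and only if $\delta\Delta N^3\to\infty$.
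\end{theorem}

\begin{proof}
A change of variables gives
\[
A_6(N,\delta,\Delta)=\delta\Delta N^3\int_{D'}|f|^{12},\qquad D'=\Big\{x\in D:\ |x_3|\le\frac1{\delta N^2},\ |x_4|\le\frac1{\Delta N}\Big\}.
\]
Note that $|D'|=4/(\delta\Delta N^3)$. Take $P=N^{1/100}$ in the definition of $\cN$, and let $\mathcal L=\{x\in D:\ |f(x)|>N^{51/100}\}$.

Corollary 2 gives $\int_{D\setminus\mathcal L}|f|^{18}\ll N^9$. By H\"older's inequality,
\begin{equation}\label{moderate}
\int_{D'\setminus\mathcal L}|f|^{12}\ll|D'|^{1/3}N^6 .
\end{equation}
Next use Theorems 4 and 5 with $\eta=N^{-1/200}$. They give
\begin{equation}\label{minor}
\int_{\mathcal L\setminus\cN}|f|^{12}\ll N^{6+\ve}\big(N^{-8/100}\eta^{-10}+\eta+P^{-1/4}\big)\ll N^{6-1/500}.
\end{equation}
Since $|\cN|\ll P^2N^{-3}$, the set $\cN\setminus\mathcal L$ contributes $O(N^4)$. It remains to evaluate the integral over $D'\cap\cN$.

Let $Q=P^4$. Let $\mathfrak M\subset\T^2$ be the union of the disjoint boxes
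\[
|x_j-a_j/q|\le QN^{-j}\quad(j=1,2),\qquad1\le a_1,a_2\le q\le Q,\quad(a_1,a_2,q)=1 .
\]
Outside $\mathfrak M$, Weyl's inequality in the form \cite[Theorem 5.1]{Ba} gives
\[
\max_{t\le N}\Big|\sum_{n\le t}e(nx_1+n^2x_2)\Big|\ll N^{1+\ve}Q^{-1/2}.
\]
On $\cN$ the rest of the phase has variation $O(P)$, so $f\ll N^{1+\ve}/P$ by partial summation. By \eqref{six}, this part of $\cN$ contributes $O(N^{6+\ve}P^{-4})$.

On a box of $\mathfrak M$, put $\beta=(N(x_1-a_1/q),N^2(x_2-a_2/q),N^2x_3,Nx_4)$. Splitting the sum into residue classes gives
\[
f(x)=Nq^{-1}\mathcal G(q,a)\mathcal J(\beta)+O(Q^2),\qquad\mathcal G(q,a)=\sum_{n=1}^qe\Big(\frac{a_1n+a_2n^2}q\Big).
\]
This part of $\cN$ has measure $O(Q^5P^2N^{-6})$, so the error term contributes $O(N^5P^{30})$.

The Gauss sum vanishes unless $(a_2,q)=1$. In that case $|\mathcal G|^2=q$ if $q$ is odd. If $q$ is even, then $|\mathcal G|^2=2q$ for half of the values of $a_1$, and $\mathcal G=0$ for the others. With $\phi$ denoting Euler's function, the singular series is
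\[
\sum_q\sum_a\Big|\frac{\mathcal G(q,a)}q\Big|^{12}=\sum_{q\text{ odd}}\frac{\phi(q)}{q^5}+32\sum_{q\text{ even}}\frac{\phi(q)}{q^5}=\frac{2\zeta(4)}{\zeta(5)},
\]
and the terms $q>Q$ contribute $O(Q^{-3})$. Using \eqref{tail} and \eqref{minor}, we conclude that
\begin{equation}\label{large}
\int_{D'\cap\mathcal L}|f|^{12}=\mathfrak c(\delta,\Delta)N^6+O(N^{6-1/1000}).
\end{equation}
Together with \eqref{moderate}, this proves \eqref{asym}.

For the last assertion, note that the means of $|f|^2$ and $|f|^4$ over $(x_1,x_2)$ are $N$ and at most $2N^2$. Hence $\int_{D'\setminus\mathcal L}|f|^2\gg|D'|N$, and so $\int_{D'\setminus\mathcal L}|f|^{12}\gg|D'|N^6$. By \eqref{large}, the asymptotic formula forces $|D'|\to0$.
\end{proof}

\begin{corollary}
For every fixed real $p>0$,
\[
\int_D|f|^pdx\asymp N^{p/2}+N^{p-6}.
\]
For $N^{-2}\le\delta\le1$ and $N^{-1}\le\Delta\le1$, the number of integer solutions $1\le n_i,m_i\le N$ of
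\begin{gather*}
\sum_{i=1}^6(n_i-m_i)=\sum_{i=1}^6(n_i^2-m_i^2)=0,\\
\Big|\sum_{i=1}^6(n_i^{3/2}-m_i^{3/2})\Big|\le\delta N^{3/2},\qquad\Big|\sum_{i=1}^6(n_i^{1/2}-m_i^{1/2})\Big|\le\Delta N^{1/2}
\end{gather*}
is $\asymp\delta\Delta N^9$.
\end{corollary}

\begin{proof}
The upper bounds for the moments follow from \eqref{main}, by H\"older's inequality for $p<12$ and by $|f|\le N$ for $p>12$. The lower bounds come from the second and fourth moments and from a neighbourhood of $x=0$.

To bound the number of solutions from above, insert $(1-2|x_3|)_+(1-2|x_4|)_+$ in the integral $A_6(N,\delta,\Delta)$. The Fourier transform of this weight is nonnegative, and is $\gg1$ on $[-1,1]^2$. For the lower bound, divide the $N^6$ sextuples into $O(N^3/\delta\Delta)$ classes so that any two in one class give a solution, and apply Cauchy's inequality.
\end{proof}

\section{Further comments}

At the corner, the natural conjecture is
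\[
A_6(N)\sim(\mathfrak c_0+4\cdot6!)N^6,\qquad\mathfrak c_0=\frac{2\zeta(4)}{\zeta(5)}\int_{\R^4}|\mathcal J|^{12}.
\]
We have not proved this. What \eqref{large} and Corollary 2 give, for $1\le\lambda\le N^{1/100}$, is
\[
A_6(N)=\mathfrak c_0N^6+\int_{D\cap\{|f|\le\lambda N^{1/2}\}}|f|^{12}+O\big((\lambda^{-7}+N^{-1/1000})N^6\big).
\]
The conjecture would therefore follow if $N^{-1/2}f$ were known to tend in law to a standard complex Gaussian.

The exponent $20$ in Theorem 4 is the limit of decoupling in four dimensions. We do not expect it to be sharp: for fixed $\eta$, one expects $f\ll N^{1/2+\ve}$ at every point of $D$ with $|x_3|\ge\eta$. Pointwise bounds for exponential sums and for $\zeta$ are not pursued in this paper.

\end{document}
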